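\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Xreg}{X^{\mathrm{reg}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\init}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

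\begin{document}
\title[Flexibility in complexity one]{Flexibility of affine horospherical and almost homogeneous varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the flexibility criterion for affine horospherical varieties from complexity zero to complexity one, assuming that the associated flag variety has dimension at least six. Such a variety, normal or not, is flexible if and only if its regular locus has only constant invertible functions and a certain orbifold curve has positive Euler characteristic. Under the same dimension assumption, these two conditions characterize generic flexibility for every action of a reductive group of complexity one, and they imply that all regular points outside a subset of codimension three are flexible. If there is an open orbit, the second condition is automatic.
\end{abstract}
\maketitle

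\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. Varieties are irreducible, but are not assumed to be normal. A regular point of an affine variety $X$ is \emph{flexible} if the velocity vectors of $\Ga$-actions on $X$ span the tangent space at this point. The variety is \emph{flexible} if this holds on the whole regular locus $\Xreg$. Let $\SAut(X)$ be the group generated by all $\Ga$-actions. If $\dim X\geq2$, flexibility means that $\SAut(X)$ is $m$-transitive on $\Xreg$ for every $m$; see \cite[Theorem~0.1]{AFKKZ}. Invertible functions are constant on $\Ga$-orbits, so a necessary condition is
\begin{equation}\label{units}
\KK[\Xreg]^\times=\KK^\times.
\end{equation}

Let a connected reductive group $G$ act on $X$. The \emph{complexity} of $X$ is the codimension of a general orbit of a Borel subgroup $B$. Varieties of complexity zero are called \emph{spherical}, and varieties with an open $G$-orbit are called \emph{almost homogeneous}. We say that $X$ is \emph{horospherical} if a general point is fixed by some maximal unipotent subgroup of $G$. In that case the complexity is also the codimension of a general $G$-orbit.

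In complexity zero, condition \eqref{units} is sufficient. For horospherical varieties this is the theorem of Gaifullin and Kikteva \cite{GK}, who express \eqref{units} through a cone attached to the weight semigroup. It followed the special cases treated in \cite{AKZ,Sh1,GS,BG}. Shafarevich \cite{Sh2} then proved sufficiency for normal spherical varieties and, using a theorem of Avdeev and Zhgoon \cite{AZ}, for non-normal ones. Timashev and Zhgoon \cite{TZ} considered non-closed fields.

Much less is known in positive complexity. Smooth almost homogeneous varieties satisfying \eqref{units} are flexible, and so are normal almost homogeneous $\SL_2$-threefolds; see \cite{AFKKZ,GS}. For a torus action of complexity one there are results on cylinders over trinomial varieties \cite{Cyl}. The problem of deciding which almost homogeneous varieties of a semisimple group are flexible is posed in \cite{AFKKZ2} and recalled in \cite{Sh2}.

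Here we treat complexity one, where \eqref{units} is no longer sufficient. The field $\KK(X)^B$ is the function field of a smooth projective curve $C$. For $c\in C$, let $m_c$ be the least multiplicity of a prime divisor of $\Xreg$ lying over $c$, with $m_c=\infty$ if there is none. Put
$$
\chi(X)=2-2g(C)-\sum_{c\in C}\Bigl(1-\frac1{m_c}\Bigr).
$$
Let $d(X)$ be the dimension of a general orbit of a maximal unipotent subgroup. It equals the dimension of the flag variety associated with $X$. Our main result, Theorem~\ref{main}, contains the following criterion.

\medskip
\noindent\emph{An affine horospherical variety $X$ of complexity one with $d(X)\geq6$ is flexible if and only if $\KK[\Xreg]^\times=\KK^\times$ and $\chi(X)>0$.}
\medskip

The theorem also applies to varieties that are not horospherical. Recall that $X$ is \emph{generically flexible} if it has a flexible point. In general such a variety may contain a divisor of regular points that are not flexible \cite{Ga}. We show that, for any affine $G$-variety of complexity one with $d(X)\geq6$, the two conditions above are equivalent to generic flexibility. They also force the non-flexible regular points to lie in codimension at least three. For almost homogeneous varieties we prove that $\chi(X)>0$ always holds. If, in addition, the stabilizer of a point of the open orbit contains a subgroup of codimension one in a maximal unipotent subgroup, then \eqref{units} alone is equivalent to flexibility.

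Two questions are left open. The criterion fails for $d(X)=0$, and we do not know the least bound that can replace six. We also do not know whether the exceptional set of codimension three is always empty.

The reduction to a slice follows Shafarevich \cite{Sh2}. The use of \eqref{units} at the end of the proof is an argument of Timashev given there, and the multiplicities $m_c$ are those of Campana \cite{Ca}. The main new step is in Section~\ref{secLND}. A slice of complexity one may have no $\Ga$-actions, so we construct one on an open subset of a vector bundle over a union of slices and then lift it to $X$. This is in the spirit of Danielewski's fiber product trick and of Dubouloz's work on cylinders over rigid surfaces \cite{Du}.

\section{Preliminaries}

\subsection{Locally nilpotent derivations}
Actions of $\Ga$ on an affine variety $X$ correspond to locally nilpotent derivations (LNDs) of $\KK[X]$; see \cite{Fr}. We call a subset $Y\subseteq X$ \emph{movable} if it is not stable under some $\Ga$-action.

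Let $X_f=\{f\neq0\}$ be a principal open subset, and let $\partial$ be an LND of $\KK[X_f]$. Then $\partial f=0$, and for large $N$ the derivation $f^N\partial$ is an LND of $\KK[X]$ with the same orbits on $X_f$. Hence $Y$ is movable as soon as $Y\cap X_f$ is movable in $X_f$.

An action of a reductive group on an affine variety is \emph{fix-pointed} if all its closed orbits are points.

\begin{lemma}\label{bundle}
Let a connected reductive group $K$ act on a smooth affine variety $Z$, and let $Y\subsetneq Z$ be nonempty, closed and $K$-stable. Then $Y$ is movable in each of the following cases:
\begin{enumerate}
\item $K$ has an open orbit;
\item the action is nontrivial and fix-pointed, and $Y\subseteq Z^K$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $Z$ is a homogeneous vector bundle over the closed orbit \cite[III.1, Corollaire~2]{Lu}. In the second it is a vector bundle with zero section $Z^K$ \cite[Section~10]{BH}. In both cases the base is affine and $Y$ is not a union of fibers. So $Y$ is moved by translation along a suitable global section.
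\end{proof}

\subsection{Charts}
Let $X$ be an affine $G$-variety. Write $B=TU$, where $T$ is a maximal torus and $U$ is the unipotent radical, and let $U^-$ be opposite to $U$. For a nonzero $B$-semi-invariant $f\in\KK[X]$, let $P_f$ be the stabilizer of the line $\KK f$. This parabolic subgroup depends only on the weight of $f$, and $P_{fg}=P_f\cap P_g$. Denote the smallest of these subgroups by $P=P(X)$ and its unipotent radical by $P_u$.

Let $L\supseteq T$ be the Levi subgroup of $P_f$, and $L'$ its derived subgroup. By the local structure theorem, there is a closed $L$-stable subvariety $Z\subseteq X_f$ such that
\begin{equation}\label{LST}
(P_f)_u\times Z\longrightarrow X_f
\end{equation}
is an isomorphism. See \cite[Theorem~2.3]{Kn1}, and \cite[Section~3]{AZ} for the statement without normality. The highest weight vectors of $\KK[Z]$ are quotients of $B$-semi-invariants of $\KK[X]$ by powers of $f$. Hence $L'$ acts trivially on $Z$ if and only if $P_f=P$. In particular,
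$$d(X)=\dim P_u=\dim G/P.$$

\begin{definition}
A \emph{chart} is a subset $X_f\subseteq\Xreg$, where $f$ is a $B$-semi-invariant with $P_f=P$.
\end{definition}

For a chart put $Q_f=\Spec\KK[X_f]^U\cong Z$. This is a smooth principal open subset of $\Spec\KK[X]^U$, and $X_f\to Q_f$ is a trivial $P_u$-torsor. Let $A$ be the quotient of $T$ that acts faithfully on $\KK[X]^U$. Every $A$-stable open subset of $Q_f$ is a union of sets $Q_{fg}$, so charts can be shrunk freely.

We call $X$ \emph{subhorospherical} if it has an open $G$-orbit and some point of this orbit is fixed by a subgroup of codimension one in $U^-$. Such a variety has complexity at most one.

\begin{lemma}\label{reduction}
Let $Y\subsetneq\Xreg$ be closed, irreducible and $G$-stable.
\begin{enumerate}
\item If $Y$ is a divisor, then it meets a chart.
\item If $Y$ has codimension two, or $X$ is horospherical or subhorospherical, then $Y$ meets a chart or is movable.
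\end{enumerate}
\end{lemma}
\begin{proof}
The ideal of $X\setminus\Xreg$ has nonzero image in $\KK[\overline Y]$. This image contains a $B$-semi-invariant whose line has stabilizer $P(\overline Y)$. By complete reducibility it lifts to a $B$-semi-invariant $f$ with $X_f\subseteq\Xreg$. Then $Z$ in \eqref{LST} is smooth, and $L'$ acts trivially on $Y\cap Z$. If $L'$ acts trivially on $Z$, then $X_f$ is a chart. Assume that it does not.

Then $L'$ acts nontrivially on the normal space to $Y\cap Z$ at a general point. Since $L'$ is semisimple, $Y$ is not a divisor. If $Y$ has codimension two, then $L'$ acts on this space as $\SL_2$, and the slice theorem gives $\dim Z/\!\!/L'=\dim(Y\cap Z)$. The closed embedding $Z^{L'}\to Z/\!\!/L'$ is therefore surjective. So the action is fix-pointed, and Lemma~\ref{bundle}(2) applies.

Put $U_L^-=L\cap U^-$, and recall that $P_fU^-$ is dense in $G$. If $X$ is horospherical, then $P_f\cdot X^{U_L^-}$ is dense in $X$. Suppose instead that a point $x_0$ of an open orbit is fixed by a subgroup $U_1\subset U^-$ of codimension one. Such a subgroup is normal in $U^-$. If $U_L^-\not\subseteq U_1$, then $U^-=U_L^-U_1$, so $P_fx_0$ is open and Lemma~\ref{bundle}(1) applies to $L$. Otherwise $U_L^-$ fixes $U^-x_0$ pointwise, and again $P_f\cdot X^{U_L^-}$ is dense.

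In the remaining cases the closed set $L\cdot Z^{U_L^-}$ is dense in $Z$, hence equals $Z$. The stabilizer of a point of a closed $L'$-orbit is then reductive and contains a maximal unipotent subgroup, so it equals $L'$. We conclude by Lemma~\ref{bundle}(2).
\end{proof}

\subsection{Varieties of complexity one}
From now on $X$ has complexity one, and $\KK(X)^B=\KK(C)$. A prime divisor $D\subset\Xreg$ \emph{lies over $c\in C$ with multiplicity} $m>0$ if $\ord_D=m\ord_c$ on $\KK(C)$. Such a divisor is $B$-stable. This defines the numbers $m_c$ and $\chi(X)$ of the introduction. Define $m_c^*$ and $\chi^*(X)$ in the same way, using only divisors that meet a chart. We have $m_c\leq m_c^*$, and both numbers equal $1$ for almost all $c$.

\begin{lemma}\label{visible}
If $G$ has no open orbit, then $\chi^*(X)=\chi(X)$. If $G$ has an open orbit, then $\chi(X)\geq\chi^*(X)>0$.
\end{lemma}
\begin{proof}
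The invariants of a connected group form an algebraically closed subfield of $\KK(X)$. So in the first case $\KK(X)^G=\KK(C)$. Divisors lying over points of $C$ are then $G$-stable, and Lemma~\ref{reduction}(1) applies.

In the second case we use minimal parabolic subgroups, as in \cite{Kn2}. They generate $G$, so one of them, $P_\alpha$, does not fix $\KK(C)$ pointwise. Then $P_\alpha$ has an open orbit $\Omega=P_\alpha x_0$, and $P_\alpha\not\subseteq P$. Let $o$ be the base point of $\PP^1=P_\alpha/B$. Let $F\subset\mathrm{PGL}_2$ be the image of the stabilizer of $x_0$ in $P_\alpha$. The rule $gx_0\mapsto Fg^{-1}o$ identifies $B$-orbits in $\Omega$ with $F$-orbits in $\PP^1$. Hence $F$ is finite and $C=\PP^1/F$. The maps from $P_\alpha$ to $\Omega$ and to $\PP^1$ are smooth. So the multiplicity of the $B$-orbit over $c$ is the ramification index of $\PP^1\to C$ over $c$.

Choose a $B$-semi-invariant $f$ with $P_f=P$ that vanishes on $X\setminus\Omega$ and on at least three $B$-orbits in $\Omega$. Let $\lambda$ be its weight, and put $n=\langle\lambda,\alpha^\vee\rangle>0$. The $P_\alpha$-module generated by $f$ defines an equivariant map $x\mapsto\varphi_x$ from $X$ to binary forms of degree $n$. This map vanishes outside $\Omega$, and $f(x)=\varphi_x(v_0)$ for a vector $v_0$ representing $o$. The form $\varphi_{x_0}$ has at least three distinct roots. So at most one root has multiplicity $\geq n/2$, and such a root is fixed by $F$.

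Let $x=gx_0$, where $g^{-1}o$ is not such a root. Then $\varphi_x$ vanishes at $v_0$ to order less than $n/2$. By the Hilbert--Mumford criterion \cite[Theorem~1.4]{Ke}, the closure of $\SL_2\cdot(\varphi_x,v_0)$ contains no pair $(\varphi,0)$. Hence some bihomogeneous invariant $\Theta(\varphi,v)$ of positive degree in $v$ is nonzero at $(\varphi_x,v_0)$. Its degree $j$ in $\varphi$ is also positive.

The function $f'(y)=\Theta(\varphi_y,v_0)$ is a $B$-semi-invariant that vanishes outside $\Omega$ but not at $x$. Its weight has the form $j\lambda-i\alpha$ with $i\geq0$. This weight is positive on $\alpha^\vee$ and is at least $j\lambda$ on the other simple coroots. Thus $P_{f'}=P$, and $X_{f'}$ is a chart containing $x$.

If there is no exceptional root, the Hurwitz formula gives $\chi^*(X)\geq2/|F|$. If there is one, then $F$ is cyclic and $\chi^*(X)\geq1/|F|$.
\end{proof}

\begin{lemma}\label{toric}
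Let $X_f$ be a chart, and let $O\subsetneq Q_f$ be closed, irreducible and $A$-stable. One of the following holds.
\begin{enumerate}
\item A nontrivial one-parameter subgroup of $A$ fixes $O$ pointwise, and its action on $Q_f$ is fix-pointed.
\item After shrinking the chart, $O$ is an orbit and there is an equivariant isomorphism
$$
Q_f\cong C_1\times_{\Aff^1}(\Aff^\rho\times\Gm^s),\qquad O=\{c_0\}\times\{0\}\times\Gm^s.
$$
Here $C_1\subseteq C$ is open, the map $C_1\to\Aff^1$ is \'etale, and $c_0$ is the only point over $0$. The torus $A$ acts diagonally on $\Aff^\rho\times\Gm^s$. The map from this variety to $\Aff^1$ is the monomial $z$ generating the invariants, and each coordinate of $\Aff^\rho$ occurs in $z$ with positive exponent. The fibers of $Q_f$ over $C_1\setminus\{c_0\}$ are free orbits.
\end{enumerate}
If $O$ comes from a divisor lying over a point of $C$, then \textup{(2)} holds.
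\end{lemma}
\begin{proof}
Let $\rho$ be the codimension of $O$, and let $y\in O$ be general. The identity component $A_y^0$ of the stabilizer fixes $O$ and acts faithfully on the normal space at $y$. If some nontrivial one-parameter subgroup of $A_y^0$ has only nonnegative weights there, then all its weights in $\KK[Q_f]$ have the same sign or vanish. This is case (1).

Otherwise the $\rho$ normal weights satisfy a linear relation with positive coefficients, so $\dim A_y\leq\rho-1$. Since $\dim Q_f=\dim A+1$, equality holds, $Ay$ is dense in $O$, and the relation is unique up to a factor. Shrink the chart so that $O=Ay$. Take $\rho$ semi-invariant local equations of $O$ and semi-invariant lifts of a basis of characters of $A/A_y$. After shrinking, they define a map to $\Aff^\rho\times\Gm^s$ that is \'etale along $O$ and injective on $O$. Luna's fundamental lemma \cite[II.2]{Lu} gives (2).

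Finally, if $O$ is a divisor in case (1), then $Q_f$ is a line bundle over $O$. The functions in $\KK(C)$ are pulled back from $O$, so $O$ does not lie over a point.
\end{proof}

\section{LNDs on varieties of complexity one}\label{secLND}

This section is devoted to the following statement.

\begin{prop}\label{move}
Suppose that $d(X)\geq6$ and $\chi^*(X)>0$. Then every closed irreducible $B$-stable subset $Y\subsetneq\Xreg$ that meets a chart is movable.
\end{prop}

\subsection{A union of slices}
Let $X_f$ be a chart meeting $Y$. Put $Q_1=Q_f$, and let $O\subset Q_1$ be the image of $Y\cap X_f$. In case (1) of Lemma~\ref{toric}, the set $Y$ is movable by Lemma~\ref{bundle}. So assume that we are in case (2), with $O$ lying over $c_0$. Note that $m_{c_0}^*$ is finite.

Since $\chi^*(X)>0$, the curve $C$ is rational, and there are two possibilities.
\begin{itemize}
\item \emph{The platonic case.} Exactly three of the numbers $m_c^*$ exceed $1$, and they form a triple $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. We put $C_0=C$.
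\item \emph{The cyclic case.} There is a point different from $c_0$ such that on its complement $C_0$ all $m_c^*$ are finite and at most one exceeds $1$.
\end{itemize}
Let $V=\KK^2$. In the platonic case put $V^\circ=V\setminus\{0\}$, and in the cyclic case put $V^\circ=\{x\neq0\}$ for a coordinate $x$. There is a finite group $F\subset\mathrm{PGL}(V)$ preserving $\PP(V^\circ)$ such that $\PP(V^\circ)/F=C_0$, with ramification index $m_c^*$ over each $c$. Let $H\subset\GL(V)$ be the preimage of $F$.

Shrink $Q_1$ so that it lies over $C_0$. Over each $c\in C_0$ choose a divisor of multiplicity $m_c^*$ that meets a chart. For $c\neq c_0$ in the image of $Q_1$, take the one given by the fiber of $Q_1$. Only finitely many chosen divisors miss $X_f$. By Lemma~\ref{toric}, each of them meets a chart whose quotient consists of one orbit in this divisor and a subset of $Q_1$.

Let $Q\subseteq\Spec\KK[X]^U$ be the union of $Q_1$ and these quotients. It is smooth, and $Q\setminus Q_1$ is a finite union of orbits of codimension one. Its preimage $X'\subseteq\Xreg$ is a $P_u$-torsor over $Q$. Let $D_0\subset Q$ be the divisor chosen over $c_0$; it may or may not contain $O$. Let $D_1,\dots,D_r$ be the other components of the fiber over $c_0$. They lie in $Q_1$ and contain $O$. Put $Q_0=Q\setminus(D_1\cup\dots\cup D_r)$.

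\begin{lemma}\label{cover}
There is a homomorphism $H\to A$ such that $H$ acts freely on $V^\circ\times A$ and $Q_0\cong(V^\circ\times A)/H$ as $A$-varieties over $C_0$.
\end{lemma}
\begin{proof}
Each fiber of $Q_0\to C_0$ is one orbit. Near such a fiber, Lemma~\ref{toric} gives $z=\kappa u^m$. Here $m=m_c^*$ is the order of the stabilizer, and $\kappa$ is a monomial in the invertible coordinates. Let $\widetilde Q$ be the normalization of $Q_0\times_{C_0}\PP(V^\circ)$. If $\tau$ is a local parameter on $\PP(V^\circ)$ over $c$, then $\widetilde Q$ is obtained locally by adjoining the invertible function $\tau/u$. It follows that $\widetilde Q$ is an $F$-torsor over $Q_0$ and an $A$-torsor over $\PP(V^\circ)$.

The pullback of $\widetilde Q$ to $V^\circ$ is an $H$-torsor over $Q_0$. It is isomorphic to $V^\circ\times A$, because $\Pic V^\circ=0$. The action of $H$ is given by a cocycle $H\times V^\circ\to A$. In the platonic case $V^\circ$ has only constant units, so the cocycle is a homomorphism $H\to A$. In the cyclic case the exponent of $x$ in the cocycle is a homomorphism from $F$ to a lattice. It vanishes, and the conclusion is the same.
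\end{proof}

\subsection{Lifting from a vector bundle}
The next lemma is the only place where we use $d(X)\geq6$.

\begin{lemma}\label{lift}
Let $\cE\to Q$ be an $A$-linearized vector bundle of rank at most $4$. Suppose that the preimage of $O$ in some affine open subset $W\subseteq\cE$ is movable in $W$. Then $Y$ is movable.
\end{lemma}
\begin{proof}
Line bundles on a normal variety can be linearized for any action of a torus or of $\Ga$; see \cite[Section~2]{KKLV}. The complement $\cE\setminus W$ is a divisor, and $\Pic\cE=\Pic Q$. So the ideal sheaf of this divisor is the pullback of an $A$-linearized line bundle $\mathcal L$ on $Q$. Put $\cE'=\cE\oplus\mathcal L$; it has rank $\rho\leq5$. The inclusion of the ideal sheaf defines a function $h_0$ on $\cE'$ that vanishes on the zero section and satisfies $\{h_0\neq0\}\cong W\times\Gm$.

Lift a basis of a fiber of $\cE'$ over a point of $O$ to semi-invariant sections $e_1,\dots,e_\rho$ over $Q_1$. Removing finitely many free orbits from $Q_1$, but not from $Q$, we may assume that these sections form a basis over $Q_1=Q_f$. The flag of subbundles $\langle e_i,\dots,e_\rho\rangle$ extends in codimension one, hence to all of $Q$ by equivariance.

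Let $O_j$ be the orbits in $Q\setminus Q_1$. For each $j$ choose a chart with $O_j\subset Q_{f_j}\subseteq Q_1\cup O_j$ over which $\cE'$ has a basis $e_1^{(j)},\dots,e_\rho^{(j)}$ defining the same flag.

Take a chain of normal subgroups $P_u=N_0\supset N_1\supset\cdots$ with one-dimensional quotients. Choose coordinates on $P_u$ so that, for each $i$, the first $i$ of them are coordinates on $P_u/N_i$. They give fiber coordinates $w_i$ on $X_f$ and $w_i^{(j)}$ on $X_{f_j}$. Over the overlap, $w_i^{(j)}$ is a polynomial in $w_1,\dots,w_i$. Since $\rho+1\leq\dim P_u$, we may put
$$
\psi=f^N\sum_{i=1}^\rho w_{i+1}e_i+\sum_jf_j^N\sum_{i=1}^\rho w_i^{(j)}e_i^{(j)}.
$$
For large $N$, each summand extends by zero from its chart to $X'$. So $\psi\colon X'\to\cE'$ is a morphism over $Q$. It factors through $X''=X'/N_{\rho+1}$.

Over $Q_1$, the $i$th coordinate of $\psi$ is $f^Nw_{i+1}$ plus a polynomial in $w_1,\dots,w_i$. Over $O_j$, only the summand with index $j$ survives. Hence all fibers of the affine morphism $X''\to\cE'$ are affine lines over the residue fields. This morphism is flat, since both varieties are smooth. A faithfully flat affine morphism of finite type with such fibers over a smooth variety is a Zariski locally trivial $\Aff^1$-bundle \cite[Theorem~1]{KM}.

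Over the affine variety $W\times\Gm$ this is a line bundle, and the unipotent torsor $X'\to X''$ is trivial over its total space. Therefore every $\Ga$-action on $W$ lifts to $\psi^{-1}(W\times\Gm)$. One of the lifts moves $Y$.

Finally, $h_0$ vanishes on the zero section. So $h=h_0\circ\psi$ is a polynomial without constant term in $f^{N-N_0}$ and the $f_j^{N-N_0}$, where $N_0$ and the coefficients in $\KK[X']$ do not depend on $N$. For large $N$ it follows that $h$ lies in the ideal of $\KK[X]$ generated by $f$ and the $f_j$. Thus $\psi^{-1}(W\times\Gm)=X_h$ is a principal open subset of $X$, and $Y$ is movable.
\end{proof}

\subsection{Construction of the derivation}
We now produce $\cE$ and $W$. We shall glue bundles in the following standard way. Suppose that an \'etale map is an isomorphism over a closed subset. Then a bundle on its source and a bundle on the complement of that subset, identified on the overlap, glue to a bundle. We identify cocharacters of a torus with monomial valuations of its function field.

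\begin{proof}[Proof of Proposition~\ref{move}]
Suppose first that $r=0$, so that $Q=Q_0$ and $O=D_0$. Put $E=V$ in the platonic case and $E=\{x=0\}$ in the cyclic case. Let $\cE=(V^\circ\times A\times E)/H$. The condition $\det(v,v')\neq0$ on $(v,v')\in V\times E$ defines an affine open subset $W\subset\cE$. The action $v\mapsto v+tv'$ on $W$ moves the preimage of $D_0$, and Lemma~\ref{lift} applies. From now on $r\geq1$.

\smallskip
\emph{Step 1: toric coordinates near $O$.}
Put $e=m_{c_0}^*$. Choose coordinates $x,y$ on $V$, keeping $x$ in the cyclic case, such that the line $y=0$ lies over $c_0$ and its stabilizer in $H$ is
$$H_0=\{\diag(a,b)\mid (b/a)^e=1\}.$$
Put $\zeta=(y/x)^e$ and $\TT_Q=(\Gm^2\times A)/H_0$. The function $\zeta$ is a coordinate on the curve $\PP(V)/H_0$, which is \'etale over $C$ at $\zeta=0$. The base change of $Q_1$ to this curve has function field $\KK(\TT_Q)$.

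Each $A$-semi-invariant in this field is a character of $\TT_Q$ times a function of $\zeta$ that is invertible at $0$. Replace the coordinates from Lemma~\ref{toric} by the corresponding characters. Their weights generate the character group of $A$, and $z$ is replaced by $\zeta$. So they form a basis of characters of $\TT_Q$. We obtain a smooth affine toric variety $Z_Q$ and a rational map $Z_Q\dashrightarrow Q_1$. This map is \'etale near $\zeta=0$ and identifies this locus with the fiber over $c_0$.

Let $u_i$ be the coordinate and $\nu_i$ the cocharacter corresponding to $D_i$. The index $0$ occurs only if $O\subset D_0$; otherwise we set $u_0=1$. All numbers $\nu_i(\zeta)$ are positive. Put $k=\nu_1(\zeta)$.

\smallskip
\emph{Step 2: a family of lines with the same ramification as $D_1$.}
Put $e_1=e/\gcd(e,k)$. Choose $n$ prime to $2|F|$ with
\begin{equation}\label{congr}
nk\equiv e/e_1\pmod e.
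\end{equation}
We have $H=\Gm\cdot\widetilde F$, where $\widetilde F=H\cap\SL(V)$. Let $V'$ be the Galois conjugate of the $\widetilde F$-module $V$ in which all eigenvalues are raised to the power $n$. Since $n$ is odd, letting $\Gm$ act by scalars makes $V'$ a faithful $H$-module.

Choose $H_0$-eigencoordinates $x',y'$ on $V'$ such that $(y'/x')(y/x)^{-n}$ is $H_0$-invariant; if $e=1$, choose them general. The stabilizer of the line $y'=0$ is again $H_0$. For $e>1$ this holds because the image of $H_0$ is a maximal cyclic subgroup of $F$.

Some element of $H_0$ acts on $V'$ as a reflection of order $e_1$ with mirror $y'=0$. Let $R\subset H$ be the finite group generated by its conjugates; it is trivial if $e_1=1$. We claim that all mirrors of $R$ are $H$-conjugate to $y'=0$, and that the subgroup of $R$ fixing this line pointwise has order $e_1$.

Indeed, consider the product of the equations of the lines in an $H$-orbit. A reflection in $H$ fixes this product if its mirror is outside the orbit. Otherwise it multiplies the product by a root of unity whose order is the order of the reflection. So the product is $R$-invariant for every orbit other than that of $y'=0$, while for that orbit its $e_1$th power is $R$-invariant. This proves the claim.

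By the Chevalley--Shephard--Todd theorem, $V''=V'/R$ is an affine plane. An $H$-stable space of basic invariants makes it an $H/R$-module. This action is generically free, since $H$ acts generically freely on $V'$. Let $V''_\circ\subset V''$ be an open subset that is an $H/R$-torsor over an affine curve, and put
$$
M=(V'\times V''_\circ)/H=(V''\times V''_\circ)/(H/R).
$$
This is a vector bundle of rank two over the curve, and the diagonal is a nowhere vanishing section. After shrinking the curve, $M=\Aff^1\times S$, where $S$ is a smooth affine surface and the coordinate $t$ on $\Aff^1$ measures translation along the section. We shall shrink $S$, and with it $M$, finitely many times.

Let $\Delta\subset M$ be the image of $\{y'=0\}$. It is a prime divisor. It dominates $S$, because a plane curve is not stable under translations in a general direction. By the claim, the quotient map from $V'\times V''_\circ$ is an $H$-torsor over $M\setminus\Delta$. Moreover, $\ord_\Delta$ is the restriction of $\nu_\Delta=\frac1{e_1}\ord_{y'}$.

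Choose $H_0$-eigencoordinates on $V''$. Together with $x',y'$ they define a torus $\Gm^4\subset V'\times V''$; put $\TT_M=\Gm^4/H_0$. The valuation $\nu_\Delta$ is integral on $\KK(\TT_M)$, since the chosen reflection acts only on $y'$. Its residue field there is $\KK(\{y'=0\})^{H_0}=\KK(\Delta)$.

Choose a basis $\pi,s_1,s_2$ of characters of $\TT_M$ on which $\nu_\Delta$ takes the values $1,0,0$. After shrinking $S$, we obtain an open subset $M'\subseteq\Aff^1\times\Gm^2$ with these coordinates and an \'etale map $M'\to M$. The preimage of $\Delta$ is $\{\pi=0\}$, and it maps isomorphically onto $\Delta$.

\smallskip
\emph{Step 3: the bundle $\cE$.}
Consider the torus $\TT=(\Gm^2\times A\times\Gm^4)/H_0$. The homomorphism $\TT\to\TT_Q\times\TT_M$ is surjective with kernel isomorphic to $H_0$. The character $(y'/x')(y/x)^{-n}$ identifies the component group of this kernel with the group of $e$th roots of unity. So a pair of cocharacters $(\nu,\omega)$ lifts to $\TT$ if and only if
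\begin{equation}\label{lifts}
\omega\bigl((y'/x')^e\bigr)\equiv n\,\nu(\zeta)\pmod e.
\end{equation}
Two lifts differ by a multiple of the cocharacter $\iota$ given by the scalars in $H_0\subset\Gm^2\times A$.

By \eqref{congr}, the pair $(\nu_1,\nu_\Delta)$ has a lift $\widetilde\nu_1$. For $i\geq2$, let $\widetilde\nu_i$ be a lift of $\nu_i$ to $\TT$, to be specified in Step~5. If $O\subset D_0$, put $\widetilde\nu_0=\ord_y$. The cone generated by the $\widetilde\nu_i$ defines a toric variety $\widetilde Z$, which is a $\Gm^4$-torsor over $Z_Q$.

Glue the vector bundle associated with this torsor, taken near $\zeta=0$, to the bundle
$$
(V^\circ\times A\times V'\times V'')/H\longrightarrow Q_0.
$$
If $O\subset D_0$, the two bundles agree along the open orbit of $D_0$ by the choice of $\widetilde\nu_0$. We obtain an $A$-linearized bundle $\cE$ of rank $4$ on $Q$. The map $\widetilde Z\dashrightarrow\cE$ is \'etale near $\zeta=0$.

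\smallskip
\emph{Step 4: a cylinder that meets $D_1$.}
The kernel of $\TT\to\TT_M$ is $\Gm^2\times A$, and $\nu_\Delta$ is primitive. So there is a splitting $\TT=\TT_M\times\Gm^2\times A$ in which $\widetilde\nu_1=(\nu_\Delta,0,0)$. Denote the projections to the last factors by $x_1,x_2,a$. The characters $x_1$ and $x_2$ are $x$ and $y$ times Laurent monomials on $V'\times V''$. In particular,
\begin{equation}\label{ratio}
(x_2/x_1)^e=\zeta\mu,
\end{equation}
where $\mu$ is a character of $\TT_M$ with $\ord_\pi\mu=-k$.

The $H$-torsor over $M\setminus\Delta$ gives a vector bundle with fiber $V$ and an $A$-torsor. Over $M'\setminus\{\pi=0\}$ they are trivialized by $(x_1,x_2)$ and $a$. Use these trivializations to extend both to $M$. The extensions are trivial over the affine line over $\KK(S)$, hence over $M$ after shrinking $S$. Let $(\xi_1,\xi_2)$ and $\eta$ be global trivializations. Then
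$$
\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix}=\beta\begin{pmatrix}x_1\\ x_2\end{pmatrix},\qquad \eta=\varepsilon a,
$$
with $\beta\colon M'\to\GL_2$ and $\varepsilon\colon M'\to A$.

We may assume that \emph{$\beta$ is diagonal modulo $\pi^{k+1}$}. Indeed, let $p\in\KK(S)[t]$ define $\Delta$. The local ring $\KK(S)[t]/(p^{k+1})$ is the local ring of $M'$ along $\pi=0$ modulo $\pi^{k+1}$. Its group $\SL_2$ is generated by elementary matrices, and these lift to $\SL_2(\KK(S)[t])$. In the cyclic case we make a more specific choice. We let $\xi_1$ trivialize the quotient line bundle defined by $x$, so that $\beta_{12}=0$, and we only add a multiple of $\xi_1$ to $\xi_2$. In both cases, $\xi_1\neq0$ implies $v\in V^\circ$ over $M\setminus\Delta$.

Define $W_1\subset M\times\Aff^2\times A$ by $\xi_1\neq0$ if $O\subset D_0$, and by $\xi_1\xi_2\neq0$ otherwise. This is an affine variety with the LND $\partial_t=\partial/\partial t$, which annihilates $\KK[S]$, $\xi_1$, $\xi_2$ and $\eta$.

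The part of $W_1$ over $M\setminus\Delta$ is open in $\cE$ by construction. Since $\beta$ is diagonal at $\pi=0$, a neighborhood of $\pi=0$ in $W_1\times_MM'$ is open in $\widetilde Z$. It lies in the toric chart of the cone generated by $\widetilde\nu_1$, together with $\widetilde\nu_0$ if $O\subset D_0$. So the birational map $W_1\dashrightarrow\cE$ is regular and \'etale, and hence is an open embedding.

If $r=1$, then $W_1$ meets the preimage of $O$. This preimage lies over $\Delta$, so it is moved by $\partial_t$. Lemma~\ref{lift} with $W=W_1$ completes the proof in this case.

\smallskip
\emph{Step 5: extension across $D_2,\dots,D_r$.}
Let $r\geq2$. Nothing in Step~4 depends on $\widetilde\nu_2,\dots,\widetilde\nu_r$, and we now choose them. Let $\cO$ be the local ring of $\widetilde Z$ at the generic point of its closed orbit. It is a local \'etale extension of the local ring of $\cE$ along $\cE|_O$. Put $q=u_2\cdots u_r$.

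Order the Laurent monomials in $\pi,s_1,s_2$ lexicographically. For $0\neq\varphi\in\KK(\TT_M)$, let $\init\varphi$ be the ratio of the lowest terms of its numerator and denominator. We claim that, for any finite set of such functions $\varphi$, the lifts can be chosen so that:
\begin{enumerate}
\item[(i)] $\varphi\in(\init\varphi)(1+q\cO)$; in particular, $\varphi\in\cO[1/q]$ if $\ord_\pi\varphi\geq0$;
\item[(ii)] $\varphi\in u_1q\cO$ if $\ord_\pi\varphi>0$;
\item[(iii)] $\varphi x_2/x_1$ and $u_0\varphi x_1/x_2$ lie in $u_1q\cO$ if $\ord_\pi\varphi>k$.
\end{enumerate}

Indeed, a character of $\TT$ lies in $\cO$ exactly when all $\widetilde\nu_i$ are nonnegative on it. The inequalities required for $i=0,1$ already hold. For $i\geq2$, it suffices that $\widetilde\nu_i$ be large on finitely many lexicographically positive monomials in $\pi,s_1,s_2$. For (iii) these are the monomials $(\init\varphi)^e\mu^{\pm1}$, by \eqref{ratio}. Take a cocharacter $\omega$ of $\TT_M$ that is positive on all of them. Add a large multiple of $e\omega$ to the image of each $\widetilde\nu_i$, $i\geq2$, in $\TT_M$. This preserves \eqref{lifts} and proves the claim.

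We apply the claim to the finitely many functions that occur below. None of them depends on the lifts. Put $b=\partial_t\pi$. Then $\ord_\pi b=0$, since $\Delta$ dominates $S$. Adding multiples of $\iota$ to the lifts does not affect (i)--(iii), and $\iota(x_1)=1$. So we may also arrange that
\begin{equation}\label{normalize}
\widetilde\nu_i\bigl(x_1\init(\beta_{11}b)/\pi\bigr)=0\qquad(i\geq2).
\end{equation}

By (iii), we have
\begin{equation}\label{xi}
\xi_1\in\beta_{11}x_1(1+q\cO),\qquad\text{and}\qquad \xi_2\in\beta_{22}x_2(1+q\cO)\ \text{ if }O\not\subset D_0.
\end{equation}
Apply (i) to generators of $\KK[M]$ and to the entries of $\beta$ and $\varepsilon$. Together with \eqref{xi}, this gives $\KK[W_1]\subset\cO[1/q]$.

Since $W_1$ is affine, $\cE\setminus W_1$ is a divisor. The inclusion just proved shows that its only components containing $\cE|_O$ are $\cE|_{D_2},\dots,\cE|_{D_r}$. Remove all the other components from $\cE$, and call the result $W$. Thus $W$ contains $W_1$ and the generic point of $\cE|_O$.

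\emph{The variety $W$ is affine.} The function $f$ is a semi-invariant that is invertible along $O$, and $\zeta\in q\cO$. So, up to a constant and a factor in $1+q\cO$, it equals a character
$$\sigma\,x_1^{j_1}x_2^{j_2}\lambda(a).$$
Here $\sigma$ is a monomial in $s_1,s_2$, $\lambda$ is a character of $A$, and $j_2=0$ if $O\subset D_0$. Choose $b'\in\KK[M]$ whose restriction to $\Delta$ is $\sigma^{-1}\beta_{11}^{j_1}\beta_{22}^{j_2}\lambda(\varepsilon)$. By (i) and \eqref{xi}, the function
$$g=b'f\,\xi_1^{-j_1}\xi_2^{-j_2}\lambda(\eta)^{-1}\in\KK[W_1]$$
lies in $1+q\cO$. Hence $g$ is regular on $W$ and equals $1$ on $W\setminus W_1$. The set $W_{1-g}$ is principal in $W_1$. The set $W_g$ is contained in the smooth affine variety $\cE|_{Q_1}$ and is the complement of a divisor there. Both sets are affine, so $W$ is affine.

\emph{The derivation $\partial=\xi_1\partial_t$ is regular on $W$ and moves $\cE|_O$.} Extend $\partial_t$ to $\KK(\TT)$. On the column $(x_1,x_2)$ it acts by the matrix $\gamma=-\beta^{-1}\partial_t\beta$, whose off-diagonal entries are divisible by $\pi^k$. The invariant vector field on $\TT$ given by $\widetilde\nu_1$ is $\pi\,\partial/\partial\pi$ in the coordinates of Step~4. In the toric coordinates of $\widetilde Z$ the same field is $u_1\partial/\partial u_1$. Therefore
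$$
\frac{\pi}{b}\,\partial_t=u_1\frac{\partial}{\partial u_1}+\sum_j\varphi_j\theta_j
+\frac{\pi\gamma_{12}}{b}\,\frac{x_2}{x_1}\cdot x_1\frac{\partial}{\partial x_1}
+\frac{\pi\gamma_{21}}{b}\,\frac{x_1}{x_2}\cdot x_2\frac{\partial}{\partial x_2},
$$
where the $\theta_j$ are invariant vector fields on $\TT$ and the $\varphi_j\in\KK(\TT_M)$ satisfy $\ord_\pi\varphi_j>0$.

By (ii) and (iii), every term after the first is $u_1q$ times a derivation of $\cO$. For the last term, if $O\subset D_0$, we use that $x_2\partial/\partial x_2=u_0\partial/\partial u_0$. By \eqref{normalize} and \eqref{xi}, the function $u_1\xi_1b/\pi$ is a unit of $\cO$. Hence, up to a unit,
$$\partial=\frac{\partial}{\partial u_1}+q\theta$$
for a derivation $\theta$ of $\cO$.

So $\partial$ is regular at the generic point of $\cE|_O$ and is not tangent to $\cE|_O$. In particular, it is regular at the generic points of the divisors $\cE|_{D_i}$, and thus on all of $W$. It is locally nilpotent on $\KK[W]$, because it is so on $\KK[W_1]$. Lemma~\ref{lift} completes the proof.
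\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $X$ be an affine $G$-variety of complexity one, not necessarily normal, with $d(X)\geq6$. The following are equivalent.
\begin{enumerate}
\item The variety $X$ is generically flexible.
\item All points of $\Xreg$ outside a closed subset of codimension at least three are flexible.
\item $\KK[\Xreg]^\times=\KK^\times$ and $\chi(X)>0$.
\end{enumerate}
If $X$ is horospherical or subhorospherical, they are also equivalent to:
\begin{enumerate}
\item[(4)] The variety $X$ is flexible.
\end{enumerate}
If $G$ has an open orbit on $X$, then the inequality $\chi(X)>0$ holds automatically.
\end{theorem}
\begin{proof}
The last assertion is part of Lemma~\ref{visible}, and the implications (4)$\implies$(2)$\implies$(1) are clear.

(1)$\implies$(3) An invertible function on $\Xreg$ is $\SAut(X)$-invariant. This group has an open orbit, so the function is constant. For the same reason, some $\Ga$-action does not fix $\KK(C)$. A general orbit of this action lies in $\Xreg$ and misses the indeterminacy locus of $\Xreg\dashrightarrow C$, which has codimension at least two.

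We obtain a map $\Aff^1\to C$ of some degree $n\geq1$, and every point over $c$ has multiplicity at least $m_c$. Extend the map to $\PP^1$. The set $\Sigma=\{c\mid m_c>1\}$ has at most $1+\sum_{c\in\Sigma}n/m_c$ preimages. The Hurwitz formula gives
$$
-2\geq n\bigl(2g(C)-2\bigr)+n|\Sigma|-1-\sum_{c\in\Sigma}\frac n{m_c},
$$
that is, $n\chi(X)\geq1$.

(3)$\implies$(2) and (4) By Lemma~\ref{visible}, we have $\chi^*(X)>0$. Let $Y\subsetneq\Xreg$ be closed, irreducible and $G$-stable. By Lemma~\ref{reduction} and Proposition~\ref{move}, the set $Y$ is movable if its codimension is at most two. If $X$ is horospherical or subhorospherical, then $Y$ is movable in any codimension.

Let $\Gamma$ be the group generated by $G$ and $\SAut(X)$. It is generated by connected algebraic groups, so it preserves each component of a $\Gamma$-stable closed set. If $\Gamma$ had no open orbit, it would have a nonconstant rational invariant \cite[Theorem~1.13]{AFKKZ}. It would then have a stable prime divisor in $\Xreg$, which is impossible. So $\Gamma$ has an open orbit $\Omega$. The set $\Xreg\setminus\Omega$ has codimension at least three, and it is empty in the horospherical and subhorospherical cases. In particular, $\KK[\Omega]^\times=\KK^\times$.

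We finish with Timashev's argument from \cite{Sh2}. Let $T_0$ be the connected center of $G$. The derived subgroup of $G$ acts by elements of the normal subgroup $\SAut(X)$, so $T_0$ permutes the $\SAut(X)$-orbits in $\Omega$ transitively. These orbits are locally closed \cite[Proposition~1.3]{AFKKZ}, so the stabilizer $T_1\subseteq T_0$ of one of them is closed.

The resulting map $\Omega\to T_0/T_1$ has constructible graph. It is therefore regular on a dense open subset, and then everywhere by equivariance. Characters of $T_0/T_1$ pull back to invertible functions on $\Omega$, so $T_1=T_0$. Thus $\Omega$ is an open $\SAut(X)$-orbit, and its points are flexible \cite[Corollary~1.11]{AFKKZ}.
\end{proof}

The hypothesis $d(X)\geq6$ excludes only finitely many flag varieties $G/P$. It holds whenever $X$ carries a nontrivial action of a simple factor of $G$ whose type is not in the list
\begin{equation}\label{small}
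A_1,\ A_2,\ A_3,\ A_4,\ A_5,\ B_2,\ B_3,\ C_3,\ G_2.
\end{equation}
It cannot be dropped. Consider the smooth surface $x^2y=z^2-1$ with the $\Gm$-action of weights $(1,-2,0)$. It satisfies \eqref{units} and has $\chi=1$, but every LND annihilates $x$; see \cite{ML}.

For the problem of \cite{AFKKZ2} we obtain the following.

\begin{cor}
Let $G$ be a semisimple group with no simple factors of the types \eqref{small}, and let $X$ be an affine almost homogeneous $G$-variety of complexity one. Then $\SAut(X)$ is infinitely transitive on an open subset of $\Xreg$ whose complement has codimension at least three. If $X$ is subhorospherical, then $X$ is flexible.
\end{cor}
\begin{proof}
Invertible functions on a homogeneous space of a semisimple group are constant, so Theorem~\ref{main} applies. An open $\SAut(X)$-orbit of dimension at least two is infinitely transitive by \cite[Theorem~2.2]{AFKKZ}.
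\end{proof}

The first example below shows the effect of the condition on $\chi(X)$. The second gives flexible almost homogeneous varieties on which the group does not act spherically.

\begin{example}
Let $a,b,c\geq2$ be pairwise coprime. Grade the algebra
$$R=\KK[x,y,z]/(x^a+y^b+z^c)$$
by giving $x,y,z$ the degrees $bc,ac,ab$. Let $\bigoplus_nS_n$ be the section ring of an ample line bundle on a flag variety $G/P$ of dimension at least six, with $G$ semisimple and simply connected. Put
$$X=\Spec\bigoplus_{n\geq0}R_n\otimes S_n.$$
This is a normal horospherical variety with a positive grading, so \eqref{units} holds. We have $\KK[X]^U=R$ and $\KK(C)=\KK(x^a/y^b)$. The sets $Q_f$ cover $\Spec R$ minus the origin. By Lemma~\ref{visible}, the numbers $m_c$ that exceed $1$ are the three exponents, and
$$\chi(X)=\frac1a+\frac1b+\frac1c-1.$$
Hence $X$ is flexible if $\{a,b,c\}=\{2,3,5\}$, and has no flexible points otherwise.
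\end{example}

\begin{example}
Let $G=\SL_n$ with $n\geq5$. Let $\varphi\in S^m\KK^2\subset S^m\KK^n$ be a binary form with at least three distinct roots. The orbit $G\varphi$ is the quotient of the variety of pairs of independent vectors in $\KK^n$ by the finite stabilizer of $\varphi$ in $\GL_2$. It has complexity one, and its general $U$-orbits have dimension $2n-3\geq7$. The form $\varphi$ is fixed by the upper unitriangular matrices with zero entry in position $(1,2)$. So every affine $G$-variety with open orbit $G\varphi$ is subhorospherical, and it is flexible by Theorem~\ref{main}. This applies in particular to $\overline{G\varphi}$ and to its normalization.
\end{example}

\end{document}
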